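\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Km}{K_4^{(3)-}}

\begin{document}

\title[An elementary solution of a Tur\'an problem of Erd\H os and S\'os]{An elementary solution of a Tur\'an problem of Erd\H os and S\'os for $3$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every large weakly quasirandom $3$-uniform hypergraph of density above $1/4$ has four vertices carrying three hyperedges. Glebov, Kr\'al', and Volec proved this with flag algebras and a computer. Reiher, R\"odl, and Schacht used the hypergraph regularity method and showed in addition that, for any ordering of the vertices, the common vertex of the three hyperedges can be required to come first or last among the four.

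We give a short and self-contained proof of this ordered theorem. It uses no regular partition, no counting lemma, and no Ramsey theory. Instead, it rests on a random sample in a triangle-free graph and on a density increment for independent sets in link graphs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tur\'an problems for hypergraphs}
How many hyperedges can a hypergraph on $n$ vertices have if it avoids a given hypergraph $F$? This question goes back to Tur\'an~\cite{Tu41}. All hypergraphs considered here are $3$-uniform, and the \emph{Tur\'an density} $\pi(F)$ is the limit of this maximum divided by $\binom n3$. We are concerned with the hypergraph $\Km$, which consists of three hyperedges on four vertices. The vertex common to these hyperedges is called the \emph{apex}.

A construction of Frankl and F\"uredi~\cite{FrFu84} gives $\pi(\Km)\ge 2/7$. Like many constructions in the area, it distributes its hyperedges very unevenly. Erd\H os and S\'os~\cite{ErSo82,Er90} asked what happens when such behaviour is ruled out.

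\subsection{Weakly quasirandom hypergraphs}
We write $[n]=\{1,\dots,n\}$, and $e(W)$ stands for the number of hyperedges inside a set $W$ of vertices.

\begin{dfn}\label{dfn:wqr}
Let $d\in[0,1]$ and $\eta>0$. A hypergraph on $n$ vertices is called \emph{weakly $(d,\eta)$-quasirandom} if all its vertex sets $W$ obey
\begin{equation}\label{eq:wqr}
d\tbinom{|W|}{3}-\eta n^3\le e(W)\le d\tbinom{|W|}{3}+\eta n^3\,.
\end{equation}
\end{dfn}

The following construction of Erd\H os and Hajnal~\cite{ErHa72} shows that density $1/4$ does not force a copy of $\Km$ in such a hypergraph.

\begin{exmp}
Orient the pairs of $[n]$ by independent fair coin tosses and take the cyclic triangles as hyperedges. Four vertices of a tournament carry at most two cyclic triangles, so no $\Km$ arises. For fixed $\eta>0$ and large $n$, the resulting hypergraph is weakly $(1/4,\eta)$-quasirandom with high probability.
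\end{exmp}

Glebov, Kr\'al', and Volec~\cite{GKV} proved that every larger density does force $\Km$. Reiher, R\"odl, and Schacht~\cite[Theorem~1.4]{RRS} obtained the following ordered form of this result.

\begin{thm}\label{thm:main}
Given $\eps>0$, one can choose $\eta>0$ and $n_0$ with the following property. If $n\ge n_0$ and $H$ is a weakly $(\frac14+\eps,\eta)$-quasirandom hypergraph on $[n]$, then in some copy of $\Km$ in $H$ the apex is the first or the last of the four vertices.
\end{thm}

\subsection{Earlier proofs and the present one}
The argument in~\cite{GKV} depends on a flag algebra certificate found by computer. The proof in~\cite{RRS} uses the regularity lemma and the embedding lemma for hypergraphs, followed by two applications of Ramsey's theorem. Later Lamaison~\cite{La} derived the unordered statement in a short way from his theorem that such problems are governed by so-called palettes (see also the remarks of Buci\'c~\cite[Section~4]{Bu}). The palette theorem, however, is deduced by further Ramsey arguments from a theorem of Reiher~\cite[Theorem~3.3]{Re}, which again relies on hypergraph regularity.

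Our aim is to prove Theorem~\ref{thm:main} from first principles. We work in $H$ itself, and none of the results cited in this article is needed for the proof. Only the lower bound in~\eqref{eq:wqr} will be used, so the one-sided setting of~\cite{ErSo82,GKV} is covered as well.

Here is the idea. The \emph{forward link} $L_x^+$ of a vertex $x$ is the graph on $[n]$ whose edges are the pairs $yz$ with $y,z>x$ and $xyz\in E(H)$. The \emph{backward link} $L_x^-$ is defined in the same way with $y,z<x$. If the conclusion of Theorem~\ref{thm:main} fails, then all these graphs are triangle-free. Thus for $x<z$ the middle vertices $y$ of the hyperedges $xyz$ with $x<y<z$ form an independent set both in $L_x^+$ and in $L_z^-$.

We pass to a vertex set of linear size where, for a typical $x$, the independent sets of $L_x^+$ occupy at most a proportion $\alpha_x$ of any set specified in advance, and where one independent set $I_x$ attains this proportion. If $z\in I_x$, then the middle vertices avoid $I_x$. So $x$ confines them to a proportion $a$, where $a=1-\alpha_x$ for $z\in I_x$ and $a=\alpha_x$ otherwise. In a similar way $z$ confines them to a proportion $b$. The main point is that $z$ needs only boundedly many sets for this purpose. From the viewpoint of $x$ these sets count as specified in advance, and therefore the two proportions multiply. Finally, $ab\le (a^2+b^2)/2$, the average of $a^2$ over $z$ is about
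\begin{equation}\label{eq:quarter}
\alpha_x(1-\alpha_x)^2+(1-\alpha_x)\alpha_x^2=\alpha_x(1-\alpha_x)\le\tfrac14\,,
\end{equation}
and the same bound holds for $b^2$.

This last step is taken from~\cite{RRS}. A product of two degrees at the outer pair of a triple is estimated in the proof of Lemma~4.1 there, and the computation~\eqref{eq:quarter} concludes the proof of Theorem~2.1 there. Our contribution is a direct route to this computation.

\subsection*{Organisation}
Section~\ref{sec:cover} supplies the boundedly many sets just mentioned, and Section~\ref{sec:increment} supplies the vertex set of linear size. The two are combined in Section~\ref{sec:count} to prove Theorem~\ref{thm:main}. Some remarks follow in Section~\ref{sec:remarks}.

\section{Covering neighbourhoods in triangle-free graphs}\label{sec:cover}

This section deals with graphs only. We show that the neighbourhoods in a triangle-free graph can be almost covered by a bounded number of almost independent sets. The statement is in the spirit of the graph containers of Kleitman and Winston~\cite{KW} and Sapozhenko~\cite{Sa}. Classifying vertices by their neighbours in a random sample is a standard device from property testing~\cite{GGR}. For related arguments in triangle-free graphs see Bourneuf, Charbit, and Thomass\'e~\cite{BCT}.

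\begin{lemma}\label{lem:cover}
Let $k$ be a positive integer and let $G$ be a triangle-free graph on a nonempty set $U$. Then there are sets $C(v)\subseteq U$ for $v\in U$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:few} at most $2^{k^2}$ of these sets are distinct,
\item\label{it:sparse} each of them induces a graph of maximum degree at most $|U|/k$, and
\item\label{it:cover} $\sum_{v\in U}|N(v)\setminus C(v)|\le |U|^2/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $k^2$ vertices from $U$ uniformly and independently, and let $S$ be the set of vertices drawn. For $v\in U$ put
\begin{align*}
D(v)&=\{w\in U\colon N(v)\cap N(w)\cap S=\varnothing\}\,,\\
C(v)&=\{y\in D(v)\colon |N(y)\cap D(v)|\le |U|/k\}\,.
\end{align*}
Both sets are determined by $N(v)\cap S$, which gives~\ref{it:few}, and~\ref{it:sparse} holds by definition.

If $|N(v)\cap N(w)|=p|U|$, then $w\in D(v)$ has probability $(1-p)^{k^2}$. We have $p(1-p)^{k^2}\le pe^{-pk^2}\le 1/k^2$, so by linearity of expectation we can fix $S$ such that
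\[
\sum_{v\in U}\sum_{y\in N(v)}|N(y)\cap D(v)|
=\sum_{v\in U}\sum_{w\in D(v)}|N(v)\cap N(w)|\le\frac{|U|^3}{k^2}\,.
\]
As $G$ is triangle-free, $N(v)\subseteq D(v)$. Hence every pair $(v,y)$ with $y\in N(v)\setminus C(v)$ contributes more than $|U|/k$ to the left-hand side, and~\ref{it:cover} follows.
\end{proof}

\section{Density increment for families of sets}\label{sec:increment}

The results of this section will be applied once to independent sets and once to the sets from Lemma~\ref{lem:cover}, so we state them for arbitrary families. For subsets $B$, $X$, $Y$ of a linearly ordered set we write $B_{>x}=\{y\in B\colon y>x\}$, we define $B_{<x}$ likewise, and $X<Y$ means that every element of $X$ precedes every element of $Y$.

\begin{dfn}\label{dfn:profile}
A \emph{profile} for a nonempty family of sets $\cF$ is a pair $(I,\alpha)$ with $I\in\cF$ and $\alpha\in[0,1]$. Its \emph{defect} on a finite set $B$ is
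\[
\Delta(B)=\max\Bigl\{\,\max_{F\in\cF}|F\cap B|-\alpha|B|\,,\ \alpha|B|-|I\cap B|\,\Bigr\}\,.
\]
Its \emph{weight function} is given by $a(v)=1-\alpha$ for $v\in I$ and $a(v)=\alpha$ for $v\notin I$.
\end{dfn}

In other words, $\Delta(B)$ is the least number satisfying
\begin{equation}\label{eq:defect}
|F\cap B|\le\alpha|B|+\Delta(B)\ \text{ for all }F\in\cF
\quad\text{and}\quad
|B\setminus I|\le(1-\alpha)|B|+\Delta(B)\,.
\end{equation}
Clearly $\Delta(\varnothing)=0$, and adding an element to $B$ raises $\Delta(B)$ by at most $1$. Since $I\in\cF$, we have $\Delta(B)\ge\bigl||I\cap B|-\alpha|B|\bigr|$. In particular, defects are nonnegative and
\begin{equation}\label{eq:variance}
\sum_{v\in B}a(v)^2=\alpha(1-\alpha)|B|+(1-2\alpha)\bigl(|I\cap B|-\alpha|B|\bigr)\le\tfrac14|B|+\Delta(B)\,.
\end{equation}

By an \emph{ordered system} we mean a nonempty finite linearly ordered set $V$ together with a nonempty family of sets $\cF_x$ for each $x\in V$. The members of $\cF_x$ need not be contained in $V$, so every nonempty subset of $V$ is an ordered system as well. Once a profile for $\cF_x$ has been chosen, its defect is denoted by $\Delta_x$.

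We first make the defects small between two sets. The proof follows the method of Koml\'os for finding a single regular pair in a graph, in which one maximises the density with a mild penalty for small sets (see~\cite{KS,PRR}).

\begin{lemma}\label{lem:pair}
Let $\gamma>0$ and let $V$ be an ordered system with $|V|\ge2$. Then there are subsets $X<Y$ of $V$ of a common size $t\ge e^{-1/\gamma}|V|/3$ and profiles for the families $\cF_x$ with $x\in X$ such that
\[
\sum_{x\in X}\Delta_x(B)\le3\gamma t^2\qquad\text{for every }B\subseteq Y\,.
\]
\end{lemma}

\begin{proof}
Write $f(A,B)=\sum_{x\in A}\max_{F\in\cF_x}|F\cap B|$ and choose nonempty subsets $X<Y$ of $V$ maximising
\[
\frac{f(X,Y)}{|X||Y|}+\gamma\ln\min\{|X|,|Y|\}\,.
\]
If the larger set is replaced by a uniformly random subset of the size of the smaller one, then the first term does not decrease in expectation and the second is unchanged. So we may assume $|X|=|Y|=t$. The first term always lies in $[0,1]$. Comparison with the first and the last $\lfloor|V|/2\rfloor$ elements of $V$ therefore gives $1+\gamma\ln t\ge\gamma\ln(|V|/3)$, which is the required bound on $t$.

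Set $\alpha=f(X,Y)/t^2$. For $x\in X$ we take the profile $(I_x,\alpha)$, where $I_x\in\cF_x$ has the largest possible intersection with $Y$. All $A\subseteq X$ and $B\subseteq Y$ satisfy
\begin{equation}\label{eq:upper}
f(A,B)\le\alpha|A||B|+\gamma t^2\,.
\end{equation}
Indeed, this is trivial if $s=\min\{|A|,|B|\}$ vanishes. Otherwise maximality yields
\[
f(A,B)-\alpha|A||B|\le\gamma|A||B|\ln(t/s)\le\gamma\cdot st\cdot (t/s)=\gamma t^2\,.
\]

Now fix $B\subseteq Y$ and let $A$ consist of those $x\in X$ for which $\Delta_x(B)=\alpha|B|-|I_x\cap B|$. The defects of the other elements of $X$ add up to $f(X\setminus A,B)-\alpha|X\setminus A||B|$, which is at most $\gamma t^2$ by~\eqref{eq:upper}. Using~\eqref{eq:upper} twice more we get
\[
\sum_{x\in A}|I_x\cap B|\ge f(X,Y)-f(X\setminus A,Y)-f(A,Y\setminus B)\ge\alpha|A||B|-2\gamma t^2\,,
\]
so the defects of the elements of $A$ add up to at most $2\gamma t^2$.
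\end{proof}

By iterating inside $Y$ we can replace the pair by a single set. This is modelled on the passage from regular pairs to regular subsets of a graph, for which we refer to Conlon and Fox~\cite[Section~5]{CF}.

\begin{cor}\label{cor:set}
For every positive integer $m$ there is $c_m\in(0,1]$ with the following property. In every ordered system $V$ there are a subset $U$ with $|U|\ge c_m|V|$ and profiles for the families $\cF_x$ with $x\in U$ such that
\[
\sum_{x\in U}\Delta_x(B_{>x})\le\frac{|U|^2}{m}\qquad\text{for every }B\subseteq U\,.
\]
\end{cor}

\begin{proof}
For $m=1$ we take $c_1=1$, $U=V$, and arbitrary profiles. For the step from $m$ to $m+1$ we set
\[
\gamma=\frac{c_m^2}{6m^2}\qquad\text{and}\qquad c_{m+1}=\tfrac13e^{-1/\gamma}c_m\,.
\]
If $|V|=1$, then $U=V$ works. Otherwise Lemma~\ref{lem:pair} gives sets $X<Y$ of size $t$ and profiles on $X$. The induction hypothesis, applied to $Y$, gives a set $U'\subseteq Y$ with $|U'|\ge c_mt\ge c_{m+1}|V|$ and profiles on $U'$. Put $r=|U'|/m$ and note that $3\gamma t^2\le r^2/2$. Pick any $X'\subseteq X$ of size $\lceil r\rceil\le t$ and let $U=X'\cup U'$.

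Consider a set $B\subseteq U$ and write $B'=B\cap U'$. For $x\in U'$ we have $B_{>x}=B'_{>x}$, so these elements contribute at most $|U'|^2/m=r|U'|$ to the sum in question. For $x\in X'$ the set $B_{>x}$ arises from $B'$ by adding at most $|X'_{>x}|$ elements, whence
\[
\sum_{x\in X'}\Delta_x(B_{>x})\le\sum_{x\in X}\Delta_x(B')+\binom{|X'|}{2}\le\frac{r^2}{2}+\frac{r|X'|}{2}\le r|X'|\,.
\]
The whole sum is thus at most $r|U|$, and $|U|\ge(m+1)r$ completes the induction.
\end{proof}

\section{Counting hyperedges by their middle vertices}\label{sec:count}

We derive Theorem~\ref{thm:main} from Proposition~\ref{prop:sparse} below. It states that a hypergraph with triangle-free forward and backward links has a vertex set of linear size whose density is at most slightly above $1/4$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ be given by Proposition~\ref{prop:sparse} for $\delta=\eps/20$, and set $\eta=\delta c^3$ and $n_0=\lceil12/c\rceil$. Suppose that $H$ is a counterexample on $n\ge n_0$ vertices. A triangle in $L_x^+$ or $L_x^-$ would form a copy of $\Km$ of the desired kind with apex $x$. So the proposition applies and yields a set $W$ of size $w\ge cn\ge12$ with
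\[
\bigl(\tfrac14+\eps\bigr)\tbinom w3-\eta n^3\le e(W)\le\tfrac14\tbinom w3+\delta w^3\,.
\]
Because of $\eta n^3\le\delta w^3$ this implies $\binom w3\le w^3/10$, which is false for $w\ge12$.
\end{proof}

\begin{prop}\label{prop:sparse}
For every $\delta>0$ there is $c>0$ with the following property. If all forward and backward links of a hypergraph $H$ on $[n]$ are triangle-free, then some set $W\subseteq[n]$ with $|W|\ge cn$ satisfies
\[
e(W)\le\tfrac14\tbinom{|W|}{3}+\delta|W|^3\,.
\]
\end{prop}

\begin{proof}
With the constants from Corollary~\ref{cor:set} we define
\[
m=\lceil5/\delta\rceil\,,\quad k=\lceil m/c_m^2\rceil\,,\quad K=2^{k^2}+1\,,\quad M=kK\,,\quad\text{and}\quad c=c_mc_M\,.
\]

\smallskip\noindent\emph{Choice of $W$.}
First we apply Corollary~\ref{cor:set} with parameter $M$ to $[n]$, where $\cF_x$ is the family of independent sets of $L_x^+$. We obtain a set $U$ and, for $x\in U$, profiles $(I_x,\alpha_x)$ with defects $\Delta_x$ and weight functions $a_x$.

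Next, for each $z\in U$ we apply Lemma~\ref{lem:cover} to $k$ and the induced graph $L_z^-[U]$. Call the resulting sets $C_z(x)$ and let $\cC_z=\{C_z(x)\colon x\in U\}$.

Finally, we apply Corollary~\ref{cor:set} with parameter $m$ to $U$ with the reversed order and the families $\cC_z$. We obtain a set $W\subseteq U$ and, for $z\in W$, profiles $(J_z,\beta_z)$ with defects $\Delta'_z$ and weight functions $b_z$.

The size $w=|W|$ satisfies $w\ge c_m|U|\ge cn$, and hence $|U|^2/k\le w^2/m$. So for every $B\subseteq W$ we have
\begin{equation}\label{eq:small}
\sum_{x\in W}\Delta_x(B_{>x})\le\frac{w^2}{Km}
\qquad\text{and}\qquad
\sum_{z\in W}\Delta'_z(B_{<z})\le\frac{w^2}{m}\,.
\end{equation}
From now on $x$, $y$, and $z$ range over $W$.

\smallskip\noindent\emph{Hyperedges with given outer vertices.}
For $x<z$ let
\[
P_{xz}=\{y\in W\colon x<y<z\}\qquad\text{and}\qquad N_{xz}=\{y\in P_{xz}\colon xyz\in E(H)\}\,,
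\]
so that $e(W)=\sum_{x<z}|N_{xz}|$. We compare $N_{xz}$ with the set
\[
Q_{xz}=\begin{cases}
P_{xz}\setminus J_z&\text{if }x\in J_z\,,\\
P_{xz}\cap C_z(x)&\text{if }x\notin J_z\,.
\end{cases}
\]
In both cases~\eqref{eq:defect} gives
\[
|Q_{xz}|\le b_z(x)|P_{xz}|+\Delta'_z(P_{xz})\,.
\]
The elements of $N_{xz}$ are neighbours of $z$ in the triangle-free graph $L_x^+$. Hence $N_{xz}\in\cF_x$, and if $z$ belongs to the independent set $I_x$, then $N_{xz}\cap I_x=\varnothing$. Using the first part of~\eqref{eq:defect} if $z\notin I_x$ and the second part if $z\in I_x$, we find
\begin{equation}\label{eq:left}
|N_{xz}\cap Q_{xz}|\le a_x(z)|Q_{xz}|+\Delta_x(Q_{xz})\,.
\end{equation}
Since $0\le a_x(z)\le1$, the last two estimates combine to
\begin{equation}\label{eq:product}
|N_{xz}|\le a_x(z)b_z(x)|P_{xz}|+|N_{xz}\setminus Q_{xz}|+\Delta_x(Q_{xz})+\Delta'_z(P_{xz})\,.
\end{equation}
It remains to sum this over all pairs $x<z$.

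\smallskip\noindent\emph{The three error terms.}
Fix $z$. The elements of $N_{xz}$ are neighbours of $x$ in $L_z^-[U]$. If $x\in J_z$, then $N_{xz}\setminus Q_{xz}=N_{xz}\cap J_z$ has at most $|U|/k$ elements, by Lemma~\ref{lem:cover}\,\ref{it:sparse} and $J_z\in\cC_z$. For the other vertices $x$ we have $N_{xz}\setminus Q_{xz}=N_{xz}\setminus C_z(x)$, and Lemma~\ref{lem:cover}\,\ref{it:cover} applies. Together this shows
\[
\sum_{x\in W_{<z}}|N_{xz}\setminus Q_{xz}|\le\frac{2|U|^2}{k}\le\frac{2w^2}{m}\,.
\]
Still for fixed $z$, every $Q_{xz}$ is of the form $B_{>x}$, where $B$ is either $W_{<z}\setminus J_z$ or one of the sets $W_{<z}\cap C$ with $C\in\cC_z$. By Lemma~\ref{lem:cover}\,\ref{it:few} there are at most $K$ such sets $B$. Summing the first part of~\eqref{eq:small} over all of them yields
\[
\sum_{x\in W_{<z}}\Delta_x(Q_{xz})\le\frac{w^2}{m}\,.
\]
For fixed $x$, the second part of~\eqref{eq:small} with $B=W_{>x}$ gives
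\[
\sum_{z\in W_{>x}}\Delta'_z(P_{xz})\le\frac{w^2}{m}\,.
\]
So the last three terms of~\eqref{eq:product} contribute at most $4w^3/m$ in total.

\smallskip\noindent\emph{The main term.}
Sorting the triples by their middle vertex, we obtain
\[
\sum_{x<z}a_x(z)b_z(x)|P_{xz}|\le\sum_{y\in W}\,\sum_{x\in W_{<y}}\,\sum_{z\in W_{>y}}\frac{a_x(z)^2+b_z(x)^2}{2}\,.
\]
For fixed $y$ we apply~\eqref{eq:variance} and~\eqref{eq:small} with $B=W_{>y}$ and get
\[
\sum_{x\in W_{<y}}\,\sum_{z\in W_{>y}}a_x(z)^2
\le\sum_{x\in W_{<y}}\Bigl(\tfrac14|W_{>y}|+\Delta_x(W_{>y})\Bigr)
\le\tfrac14|W_{<y}||W_{>y}|+\frac{w^2}{m}\,.
\]
Summing over $x$ first and taking $B=W_{<y}$ gives the same bound for $b_z(x)^2$. As $\sum_{y\in W}|W_{<y}||W_{>y}|=\binom w3$, the main term is at most $\frac14\binom w3+w^3/m$. Altogether
\[
e(W)\le\frac14\binom w3+\frac{5w^3}{m}\le\frac14\binom w3+\delta w^3\,.\qedhere
\]
\end{proof}

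\section{Concluding remarks}\label{sec:remarks}

\subsection{Prescribing the position of the apex}
Suppose that only the forward links are known to be triangle-free. Apply Corollary~\ref{cor:set} just once, with parameter $m$, to their independent sets, and put $W=U$. Then~\eqref{eq:left} holds with $P_{xz}$ in place of $Q_{xz}$. Summing as above and using $a\le a^2+1/4$ we arrive at
\[
e(W)\le\frac12\binom w3+\frac{2w^3}{m}\,.
\]
So any density above $1/2$ forces a $\Km$ whose apex comes first. The value $1/2$ is optimal by a construction of R\"odl~\cite{Ro86}. One colours the pairs of $[n]$ randomly with two colours and takes the triples $x<y<z$ for which $xy$ and $xz$ differ in colour. All forward links of this hypergraph are bipartite.

The same hypergraph is extremal for the tetrahedron $K_4^{(3)}$, as was shown with computer assistance by Kielak, Kr\'al', Lamaison, Liu, Shu, and Wu~\cite{KKLLSW} and by Buci\'c~\cite{Bu}. Our argument depends on triangle-free links and does not address that problem.

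\subsection{The size of the constants}
The constants in our proof are explicit but poor. The recursion in Corollary~\ref{cor:set} bounds $1/c_m$ by a tower of twos of height $O(m)$. As the corollary is applied twice, our bound on $1/\eta$ is a tower whose height is itself a tower of height $O(1/\eps)$. We leave open how large $\eta$ may be taken in Theorem~\ref{thm:main}.

\end{document}
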